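\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=2.2cm,a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pblm}[thm]{Problem}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand\dist{\operatorname{dist}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\Rer{\operatorname{Re}}
\newcommand\M{\mathbb M}
\newcommand\R{\mathbb R}
\newcommand\SH{\mathbb{SH}}
\newcommand\s{\mathbb S}
\newcommand\VERT{|||}

\title[Eigenfunction bases of Gaussian beams]{Eigenfunction bases of Gaussian beams exist only in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we construct an orthonormal basis of spherical harmonics on $\s^2$ made entirely of Gaussian beams: each element of degree $k$ decays exponentially, at the scale $k^{-1/2}$, away from a single great circle. We then prove that this is impossible on every closed Riemannian manifold of dimension at least three. There, a positive proportion of any orthonormal eigenfunction basis fails to be beams. Consequently, $\s^2$ and $\mathbb{RP}^2$ are the only closed manifolds which carry a metric with such a basis.
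\end{abstract}

\maketitle

\section{Introduction}

Let $(\M,g)$ be a smooth, closed and connected Riemannian manifold of dimension $n\ge2$, and let $\{u_j\}$ be an orthonormal basis of $L^2(\M)$ with $-\Delta u_j=\lambda_j^2u_j$. Sogge \cite{So} proved that
\begin{equation}\label{eq:S}
\|u_j\|_p\lesssim\lambda_j^{\frac{n-1}2\left(\frac12-\frac1p\right)},\quad 2<p\le\frac{2(n+1)}{n-1}.
\end{equation}
Let $\SH_k$ be the $(2k+1)$-dimensional space of spherical harmonics of degree $k$ on $\s^2$. The bound \eqref{eq:S} is attained there by the Gaussian beams, that is, the rotations of the normalized function $(x_1+ix_2)^k$. They have size $k^{1/4}$ within distance $k^{-1/2}$ of a great circle and are small elsewhere.

Beams on different great circles are not orthogonal. Sogge and Zelditch \cite{SZ1} asked whether a positive density of an orthonormal basis can nevertheless attain \eqref{eq:S}, and suggested orthonormalizing a family of beams. Han \cite{H1}, and independently Bourgain in an unpublished note described in \cite{H1}, answered this on $\s^2$. Han's functions are close to beams and have density $1/400$. Recently, Han \cite{H2} obtained complete bases attaining \eqref{eq:S} on every $\s^n$. Each element of these bases has a fixed amount of overlap with a beam, but the construction does not locate the rest of its mass.

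The question underlying these works is whether the eigenfunctions can all \emph{be} beams. To state it on a general manifold, fix $L,A,s>0$. We call a normalized eigenfunction $u$ of frequency $\lambda$ an \emph{$(L,A,s)$-beam} if there is a closed geodesic $\gamma$ of length at most $L$ such that
\begin{equation}\label{eq:beam}
\int_\M\big(\lambda^{1/2}\dist(x,\gamma)\big)^s|u(x)|^2\,dx\le A.
\end{equation}
The Gaussian beams on $\s^n$ satisfy \eqref{eq:beam} for every $s$, with $A$ independent of the degree.

\begin{pblm}\label{pblm}
Which manifolds have an orthonormal eigenfunction basis consisting of beams, with uniform constants?
\end{pblm}

Our first theorem shows that the round two-sphere does, with a pointwise bound.

\begin{thm}\label{thm:two}
There are absolute constants $C,c>0$ with the following property. For every $k\ge1$, there are a real orthonormal basis $\{u_i\}_{i=1}^{2k+1}$ of $\SH_k$ and great circles $\gamma_1,\dots,\gamma_{2k+1}$ such that
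\begin{equation}\label{eq:main}
|u_i(x)|\le Ck^{1/4}\exp\big(-c\sqrt k\,\dist(x,\gamma_i)\big)\quad\text{for all }x\in\s^2\text{ and all }i.
\end{equation}
\end{thm}

\begin{cor}\label{cor:norms}
Every element of this basis satisfies $\|u_i\|_p\approx k^{\frac14-\frac1{2p}}$ for all $0<p\le\infty$.
\end{cor}

Thus the whole basis attains both \eqref{eq:S} and the lower bound $\|u\|_1\gtrsim\lambda^{-1/4}$ of Sogge and Zelditch \cite{SZ2}. Since beams exist on every sphere, and the bases of \cite{H2} exist in every dimension, one might expect Theorem \ref{thm:two} to hold on $\s^n$. It does not, and no change of metric or of manifold helps.

\begin{thm}\label{thm:high}
Let $n\ge3$, $L,A>0$ and $s>4$. There are $c,\Lambda_0>0$ such that the following hold for every orthonormal eigenfunction basis $\{u_j\}$ on $(\M,g)$ and every $\Lambda\ge\Lambda_0$.
\begin{enumerate}[(i).]
\item At least $c\Lambda^n$ of the $u_j$ with $\lambda_j\le\Lambda$ are not $(L,A,s)$-beams.
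\item For any closed geodesics $\gamma_j$ of length at most $L$,
$$\sum_{\lambda_j\le\Lambda}\int_\M\dist(x,\gamma_j)^5|u_j(x)|^2\,dx\ge c\Lambda^{n-2}.$$
\end{enumerate}
\end{thm}

By the Weyl law, (i) says that the beams have upper density strictly less than one. For a basis of beams with $s=5$, the sum in (ii) would be $O(\Lambda^{n-5/2})$, so the failure is by a power of $\Lambda$. The two theorems determine the underlying smooth manifolds in Problem \ref{pblm}.

\begin{cor}\label{cor:class}
For a closed connected manifold $\M$ of dimension at least two, the following are equivalent.
\begin{enumerate}[(i).]
\item There are a metric, constants $L,A>0$ and $s>4$, and an orthonormal eigenfunction basis in which the $(L,A,s)$-beams have density one.
\item $\M$ is diffeomorphic to $\s^2$ or $\mathbb{RP}^2$.
\end{enumerate}
Every metric as in (i) has all its geodesics closed.
\end{cor}

\subsection*{Further remarks and some background}
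Our methods come from time-frequency analysis and solid state physics. The construction in Theorem \ref{thm:two} adapts the Wilson bases of Daubechies, Jaffard and Journ\'e \cite{DJJ} and the local cosine bases of Coifman and Meyer \cite{CM}. The last step is the symmetric orthonormalization used in \cite{H1}, with exponential weights as in Jaffard \cite{J}.

Theorem \ref{thm:high} is an analogue of the obstruction to localized Wannier functions by Chern classes, which goes back to Thouless \cite{T}; see \cite{BPCMM, MPPT, LT}. Hastings and Loring \cite{HL} related this obstruction to almost commuting matrices, and the antisymmetrized trace that we use is of the kind introduced by Helton and Howe \cite{HH}. I am not aware of earlier applications of these ideas to the concentration of Laplace eigenfunctions.

We do not know whether the condition $s>4$ is sharp, and we do not classify the metrics in Corollary \ref{cor:class}. Nor do we settle the question of minimal growth recalled in \cite{H1}. Uniformly bounded bases of spherical harmonics have recently been constructed in dimensions three and higher \cite{HWZZ}, but their existence on $\s^2$ remains open.

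Throughout, $X\lesssim Y$ means $X\le CY$ with $C$ independent of the frequency and of the eigenfunctions, and $X\approx Y$ means $X\lesssim Y\lesssim X$.

\subsection*{Organization of the paper}
Section \ref{sec:pre} explains the strategy, recalls the properties of Gaussian beams, and proves an inequality for almost diagonal matrices. Section \ref{sec:two} contains the proofs of Theorem \ref{thm:two} and Corollary \ref{cor:norms}, and Section \ref{sec:high} those of Theorem \ref{thm:high} and Corollary \ref{cor:class}.

\section{Outline of the proof and preliminaries}\label{sec:pre}

\subsection*{Outline of the proof}
Suppose that all geodesics are closed. They then form a symplectic space of dimension $2n-2$, and a function $f$ on this space has a quantization $F$. A beam may travel along its geodesic in both directions. Hence a basis of beams almost diagonalizes $F$ whenever $f$ is invariant under reversal of orientation.

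Operators that are almost diagonal in one basis have small antisymmetrized traces. For three operators, this trace is computed by $\int f_0\{f_1,f_2\}$. The integral vanishes, because reversal changes the sign of the Poisson bracket. For five operators, the integrand is quadratic in the brackets, so the two orientations add. The resulting integral can be made nonzero as soon as $2n-2\ge4$. This gives Theorem \ref{thm:high}.

On $\s^2$ only the first obstruction could occur, and we exploit its cancellation by working over $\R$. We divide the standard basis $\{Y_m\}$ into overlapping blocks and take a Fourier transform in each block. Complex conjugation is used to make adjacent blocks orthogonal. This gives an explicit basis with polynomial decay, and a small correction makes the decay exponential.

\subsection*{Gaussian beams on the two-sphere}
Let $J=(J_1,J_2,J_3)=-ix\times\nabla$ and $J_\pm=J_1\pm iJ_2$. On $\SH_k$ we have $J_1^2+J_2^2+J_3^2=k(k+1)$. The standard orthonormal basis $\{Y_m\}_{m=-k}^k$ satisfies
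\begin{equation}\label{eq:Y}
J_3Y_m=mY_m,\quad J_\pm Y_m=\sqrt{(k\mp m)(k\pm m+1)}\,Y_{m\pm1},\quad\overline{Y_m}=(-1)^mY_{-m}.
\end{equation}
For $p\in\s^2$, let $\gamma_p$ be the great circle with pole $p$, and let $q_p$ be a unit vector with $(p\cdot J)q_p=kq_p$. This is the Gaussian beam with pole $p$. Its conjugate is $q_{-p}$ up to a phase, and
\begin{equation}\label{eq:q}
|q_p(x)|\lesssim k^{1/4}\exp\big(-k\,\dist(x,\gamma_p)^2/2\big).
\end{equation}
Let $\nu$ be the uniform measure on $\s^2$ of total mass $2k+1$. By Schur's lemma,
\begin{equation}\label{eq:frame}
f=\int_{\s^2}\langle f,q_p\rangle q_p\,d\nu(p),\quad f\in\SH_k.
\end{equation}
Under the identification $\SH_k\cong\operatorname{Sym}^{2k}\mathbb C^2$, the beam $q_p$ is a tensor power. So if $\beta=\dist(p,p_0)$, the spectral measure of $X=k-p_0\cdot J$ in the state $q_p$ is binomial, with $2k$ trials and parameter $t=\sin^2(\beta/2)$. In particular,
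\begin{equation}\label{eq:qq}
|\langle q_p,q_{p_0}\rangle|=\cos^{2k}(\beta/2)\le e^{-k\beta^2/4}.
\end{equation}
The binomial mean of $1/\big((X+1)\cdots(X+4)\big)$ is at most $(2kt)^{-4}$. Therefore
\begin{equation}\label{eq:binom}
\|(1+X)^{-2}q_p\|_2\lesssim(1+\sqrt k\,\beta)^{-4}.
\end{equation}

The next lemma recognizes a beam from its coefficients. We write $\nabla a(m)=a(m)-a(m-1)$.

\begin{lemma}\label{lem:packet}
Let $|m_0|\le k$, $\sigma=(k+1-|m_0|)^{1/2}$, $\varphi\in\R$ and $B\ge1$. Suppose that $a:\mathbb Z\to\mathbb C$ is supported in $\{|m|\le k,\ |m-m_0|\le B\sigma\}$, and that $|\nabla^ra|\le B\sigma^{-r}$ for $0\le r\le4$. Put
$$f=\sigma^{-1/2}\sum_ma(m)e^{-im\varphi}Y_m,\quad\rho_0=\sqrt{k^2-m_0^2},\quad p_0=\frac1k(\rho_0\cos\varphi,\rho_0\sin\varphi,m_0).$$
Then $|\langle f,q_p\rangle|\le C_B\big(1+\sqrt k\,\dist(p,p_0)\big)^{-4}$ for all $p\in\s^2$.
\end{lemma}

\begin{proof}
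Let $W=(J-kp_0)/\sqrt k$ and $X=k-p_0\cdot J$, so that $W_1^2+W_2^2+W_3^2=1+2X$. By \eqref{eq:binom}, it suffices to show that every product of at most four components of $W$ maps $f$ to a vector of norm $O(1)$.

The operator $W_3$ multiplies $a$ by $(m-m_0)/\sqrt k$. By \eqref{eq:Y}, $W_1+iW_2$ replaces $a$ by
$$e^{i\varphi}k^{-1/2}\big[(\rho(m)-\rho_0)a(m-1)-\rho_0\nabla a(m)\big],\quad\rho(m)=\sqrt{(k+m)(k-m+1)},$$
and $W_1-iW_2$ acts similarly. Note that $\sigma\lesssim\sqrt k$ and $\rho_0\lesssim\sqrt k\,\sigma$.

Suppose first that $\sigma$ is large in terms of $B$. For $|m-m_0|\le B\sigma+10$ we have $k-|m|\approx\sigma^2$, and hence
$$|\rho(m)-\rho_0|\lesssim\sqrt k,\qquad|\nabla^r\rho(m)|\lesssim\sqrt k\,\sigma^{1-2r}\quad(1\le r\le4).$$
So each operator preserves the hypotheses on $a$, with a larger constant and one difference fewer. The claim follows.

If instead $\sigma\lesssim1$, only indices with $k-|m|\lesssim1$ occur. On them, all the coefficients of the three operators are bounded, and the claim is immediate.
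\end{proof}

\subsection*{Almost diagonal matrices}
Let $V$ be a Hilbert space of finite dimension $N$. We use the normalized Schatten norms $\VERT B\VERT_r=(N^{-1}\Tr|B|^r)^{1/r}$, and write $\|B\|$ for the operator norm.

\begin{lemma}\label{lem:schatten}
Let $F$ be Hermitian, $\{u_j\}_{j\in S}$ orthonormal, $p_j\in\R$, and $s>2$. Define $G$ by $Gu_j=(F-p_j)u_j$ for $j\in S$, and $G=0$ on the orthogonal complement. Then
$$\Tr|G|^s\le C_s\sum_{j\in S}\big\langle|F-p_j|^su_j,u_j\big\rangle.$$
\end{lemma}

\begin{proof}
Take a real $\psi\in C_c^\infty(\R)$ with $\psi(x)=x$ on $[-1,1]$. For $t>0$, define $G_t$ in the same way as $G$, with $t\psi((F-p_j)/t)$ in place of $F-p_j$. By Fourier inversion, $G_t/t$ is an integral, against $\widehat\psi(\tau)\,d\tau/2\pi$, of the contractions $u_j\mapsto e^{i\tau F/t}e^{-i\tau p_j/t}u_j$. Thus $\|G_t\|\le C_0t$. It follows that the number of singular values of $G$ exceeding $(C_0+1)t$ is at most
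$$t^{-2}\Tr|G-G_t|^2\lesssim t^{-2}\sum_{j\in S}\big\langle(F-p_j)^2\mathbf 1_{\{|F-p_j|>t\}}u_j,u_j\big\rangle.$$
Multiply by $t^{s-1}$ and integrate over $t>0$.
\end{proof}

For five operators on $V$, define the alternating form
$$\tau(B_0,\dots,B_4)=\sum_{\pi\in S_5}\sgn\pi\,\Tr\big(B_{\pi(0)}\cdots B_{\pi(4)}\big).$$
A cycle of length five is even, so the cyclicity of the trace gives
\begin{equation}\label{eq:tau}
\tau(B_0,\dots,B_4)=\frac54\sum_{\pi\in S_4}\sgn\pi\,\Tr\big(B_0[B_{\pi(1)},B_{\pi(2)}][B_{\pi(3)},B_{\pi(4)}]\big).
\end{equation}

\begin{lemma}\label{lem:trace}
Let $F_0,\dots,F_4$ be Hermitian, with $\|F_a\|\le C_0$ and $\|[F_a,F_b]\|\le C_0h$. Let $\{u_j\}_{j\in S}$ be an orthonormal set with $(1-\varepsilon)N$ elements, and let $p_{a,j}\in[-C_0,C_0]$. For $4<s\le5$, define $\kappa\ge0$ by
$$\kappa^s=\max_a\frac1N\sum_{j\in S}\big\langle|F_a-p_{a,j}|^su_j,u_j\big\rangle.$$
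Then, with a constant depending only on $C_0$ and $s$,
$$N^{-1}|\tau(F_0,\dots,F_4)|\lesssim\big(\kappa^{s-4}+\varepsilon^{1-4/s}\big)(h+\kappa^2)^2.$$
\end{lemma}

\begin{proof}
Let $Q$ be the projection onto the orthogonal complement of the $u_j$. Define $D_a$ by $D_au_j=p_{a,j}u_j$ and $D_aQ=0$. Put
$$G_a=(F_a-D_a)(I-Q),\qquad K_a=D_a+QF_aQ,\qquad E_a=F_a-K_a.$$
Then $QF_a(I-Q)=QG_a$ and $E_a=G_a+(QG_a)^*$. Lemma \ref{lem:schatten} gives $\VERT G_a\VERT_s+\VERT E_a\VERT_s\lesssim\kappa$. The $D_a$ commute, so
\begin{equation}\label{eq:K}
[K_a,K_b]=Q\big([F_a,F_b]-G_aG_b^*+G_bG_a^*\big)Q.
\end{equation}
For $0\le t\le1$, let $F_a(t)=K_a+tE_a$. The identity
$$[F_a(t),F_b(t)]=(1-t)[K_a,K_b]+t[F_a,F_b]-t(1-t)[E_a,E_b]$$
shows that $\VERT[F_a(t),F_b(t)]\VERT_{s/2}\lesssim h+\kappa^2$.

Let $r=s/(s-4)$, so that $r\ge s$ and $1/r+4/s=1$. Since $\|E_a\|\lesssim1$, we have $\VERT E_a\VERT_r\lesssim\kappa^{s-4}$. The derivative of $\tau(F_0(t),\dots,F_4(t))$ is a sum of five terms, each with one argument replaced by an $E_a$. Move this argument to the first position, and apply \eqref{eq:tau} and H\"older's inequality. After integrating in $t$, we get
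$$N^{-1}|\tau(F_0,\dots,F_4)-\tau(K_0,\dots,K_4)|\lesssim\kappa^{s-4}(h+\kappa^2)^2.$$
By \eqref{eq:K}, we may replace $B_0=K_0$ by $K_0Q$ in the formula \eqref{eq:tau} for $\tau(K_0,\dots,K_4)$. As $\VERT K_0Q\VERT_r\lesssim\varepsilon^{1/r}$, H\"older's inequality gives $N^{-1}|\tau(K_0,\dots,K_4)|\lesssim\varepsilon^{1-4/s}(h+\kappa^2)^2$.
\end{proof}

\section{Proofs of Theorem \ref{thm:two} and Corollary \ref{cor:norms}}\label{sec:two}

For $k=1$ any real orthonormal basis will do, so assume $k\ge2$.

\subsection*{The blocks}
Let $r\ge1$ be the largest integer with $r(r+3)/2\le k$. Put
$$b_0=k+\frac12-\frac{r(r+1)}2,\qquad\ell_l=r+1-l,\qquad b_l=b_{l-1}+\ell_l\quad(1\le l\le r).$$
The $b_l$ are half-integers, $b_r=k+\frac12$, and $r+\frac12\le b_0<2r+\frac52$. The central block is $(-b_0,b_0)$, and the $l$-th block is $(b_{l-1},b_l)$.

Let $\epsilon_l=\frac12\max(r-l,1)$ for $0\le l\le r$. Then $\epsilon_0<b_0$ and $\epsilon_{l-1}+\epsilon_l\le\ell_l$. Fix a real smooth function $\theta$ with $\theta(t)=0$ for $t\le-1$ and $\theta(t)^2+\theta(-t)^2=1$, and with $\theta(t)=1$ for $t\ge1$. Define the windows
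$$\omega_0(m)=\theta\Big(\frac{m+b_0}{\epsilon_0}\Big)\theta\Big(\frac{b_0-m}{\epsilon_0}\Big),\qquad\omega_l(m)=\theta\Big(\frac{m-b_{l-1}}{\epsilon_{l-1}}\Big)\theta\Big(\frac{b_l-m}{\epsilon_l}\Big)\quad(1\le l\le r).$$
On the integers, all windows vanish for $|m|>k$, and those with $l\ge1$ vanish for $m\le0$. They have three further properties.
\begin{enumerate}[(a).]
\item If a sequence $z(m)$ is even about both endpoints of the $l$-th block, then $\sum_m\omega_l(m)^2z(m)$ equals the sum of $z$ over that block. This includes $l=0$.
\item The product $\omega_l\omega_{l+1}$ is even about $b_l$.
\item If $|l-l'|\ge2$, then $\omega_l\omega_{l'}=0$.
\end{enumerate}

\subsection*{An explicit orthonormal basis}
For $1\le l\le r$ and $0\le j<2\ell_l$, let
$$\varphi_{l,j}=\frac{\pi(j+\frac12)}{\ell_l},\qquad e_{l,j}(m)=e^{-i(m-b_{l-1})\varphi_{l,j}},$$
and set
$$f_{l,j}=\ell_l^{-1/2}\sum_m\omega_l(m)e_{l,j}(m)Y_m,\qquad w_{l,j}=\frac{f_{l,j}+\overline{f_{l,j}}}{\sqrt2}.$$
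For $0\le j<2b_0$, let
$$\varphi_{0,j}=\frac{\pi(j+\frac12)}{2b_0},\qquad\eta_j=(-1)^{j+1}i,\qquad e_{0,j}(m)=e^{-im\varphi_{0,j}}\times\begin{cases}1&m\text{ even},\\\eta_j&m\text{ odd},\end{cases}$$
and set
$$w_{0,j}=(2b_0)^{-1/2}\sum_m\omega_0(m)e_{0,j}(m)Y_m.$$
Since $e_{0,j}(-m)=(-1)^m\overline{e_{0,j}(m)}$, the function $w_{0,j}$ is real by \eqref{eq:Y}. Altogether we have $2b_0+2\sum_l\ell_l=2k+1$ real functions.

\begin{lemma}\label{lem:wilson}
The functions $w_{l,j}$ form an orthonormal basis of $\SH_k$.
\end{lemma}

\begin{proof}
The choice of phases gives
\begin{equation}\label{eq:reflect}
e_{l,j}(2b_{l-1}-m)=\overline{e_{l,j}(m)}\quad(l\ge1),\qquad e_{l,j}(2b_l-m)=-\overline{e_{l,j}(m)}\quad(l\ge0).
\end{equation}
For $l=0$, this uses that $2b_0$ is odd and that $e^{-2ib_0\varphi_{0,j}}=\eta_j$.

For $l,l'\ge1$, the functions $f_{l,j}$ and $\overline{f_{l',j'}}$ involve indices $m$ of opposite signs. Hence $\langle w_{l,j},w_{l',j'}\rangle=\Rer\langle f_{l,j},f_{l',j'}\rangle$. Also $\langle w_{0,j},w_{l',j'}\rangle=\sqrt2\Rer\langle w_{0,j},f_{l',j'}\rangle$. In every case, including $l=l'=0$, the inner product is therefore a positive multiple of
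$$\sum_m\omega_l(m)\omega_{l'}(m)z(m),\qquad z=\Rer\big(e_{l,j}\overline{e_{l',j'}}\big).$$
This vanishes for $|l-l'|\ge2$ by (c). For $l'=l+1$, the sequence $z$ is odd about $b_l$ by \eqref{eq:reflect}, so the sum vanishes by (b).

Let $l'=l$ and $d=j-j'$. By \eqref{eq:reflect}, $z$ is even about both endpoints of the block; for $l=0$ we also use $z(-m)=z(m)$. So (a) applies. If $l\ge1$, then $|d|<2\ell_l$ and
$$\langle w_{l,j},w_{l,j'}\rangle=\frac1{\ell_l}\sum_{t=0}^{\ell_l-1}\cos\frac{\pi d(t+\frac12)}{\ell_l}=\begin{cases}1&d=0,\\0&d\ne0.\end{cases}$$
If $l=0$, then $e_{0,j}(m)\overline{e_{0,j'}(m)}=e^{-i\pi md'/(2b_0)}$, where $d'=d$ for even $d$ and $d'=d+2b_0$ for odd $d$. In both cases $d'$ is even and $|d'|<4b_0$, and $d'=0$ only if $d=0$. The average over the $2b_0$ integers of the central block is again $1$ for $d=0$, and $0$ otherwise.
\end{proof}

For $l\ge1$, Lemma \ref{lem:packet} applies to $f_{l,j}$ with $m_0=b_l-\frac12$ and an absolute constant $B$. Indeed, $\sigma^2=1+\ell_l(\ell_l-1)/2$, so that $\sigma\approx\ell_l\approx\epsilon_{l-1}\approx\epsilon_l$. For the central block, $w_{0,j}=f+\overline f$ with
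$$f=\frac{1+\eta_j}2(2b_0)^{-1/2}\sum_m\omega_0(m)e^{-im\varphi_{0,j}}Y_m.$$
The lemma applies to $f$ with $m_0=0$, since $b_0\approx\epsilon_0\approx\sqrt k$.

Relabel the basis as $w_1,\dots,w_{2k+1}$, and introduce the rescaled distance between unoriented poles,
$$\delta(p,p')=\sqrt k\,\min\{\dist(p,p'),\dist(p,-p')\}.$$
We have found points $p_i\in\s^2$ such that
\begin{equation}\label{eq:decay}
|\langle w_i,q_p\rangle|\lesssim(1+\delta(p,p_i))^{-4}.
\end{equation}

\subsection*{Exponential decay}
A $\delta$-ball of radius $t$ has $\nu$-measure $O(t^2)$. By \eqref{eq:frame} and \eqref{eq:decay}, the probability measure $|\langle w_i,q_p\rangle|^2d\nu(p)$ has at least half its mass within a bounded $\delta$-distance of $p_i$. Since $\sum_i|\langle w_i,q_p\rangle|^2=1$, it follows that
\begin{equation}\label{eq:count}
\#\{i:\delta(p_i,p)\le t\}\lesssim(1+t)^2\quad\text{for all }p\in\s^2,\ t\ge0.
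\end{equation}
For $R\ge1$, truncate \eqref{eq:frame} by putting
$$v_i=\int_{\delta(p,p_i)\le R}\langle w_i,q_p\rangle q_p\,d\nu(p).$$
The domain is symmetric under $p\mapsto-p$, so $v_i$ is real. Let $E=\big(\langle v_i,v_j\rangle\big)$. Then
$$E_{ij}-I_{ij}=\langle v_i-w_i,w_j\rangle+\langle v_i,v_j-w_j\rangle.$$
By \eqref{eq:decay} and \eqref{eq:count}, the integral of $|\langle w_i,q_p\rangle|$ in $p$ and its sum in $i$ are both $O(1)$. Both are $O(R^{-2})$ when restricted to $\delta(p,p_i)>R$. Expanding the two inner products above in beams and using \eqref{eq:qq}, we obtain $\sum_j|E_{ij}-I_{ij}|\lesssim R^{-2}$. Fix an absolute constant $R$ for which all these row sums are at most $1/4$.

Write $\delta_{ij}=\delta(p_i,p_j)$. By \eqref{eq:qq}, $|E_{ij}|\lesssim\exp\big(-(\delta_{ij}-2R)_+^2/4\big)$. For $0<c\le1$, consider the submultiplicative norm
$$\|B\|_{(c)}=\max_i\sum_j|B_{ij}|e^{c\delta_{ij}}.$$
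Using $e^{ct}\le1+cte^t$ and \eqref{eq:count}, we get $\|E-I\|_{(c)}\le\frac14+O(c)$. Fix $c$ so that this is at most $1/2$. The binomial series then gives $\|E^{-1/2}\|_{(c)}\le\sqrt2$, and
$$u_i=\sum_j(E^{-1/2})_{ij}v_j,\quad1\le i\le2k+1,$$
is a real orthonormal basis of $\SH_k$.

Let $\gamma_i=\gamma_{p_i}$. The function $p\mapsto\sqrt k\,\dist(x,\gamma_p)$ is $1$-Lipschitz for $\delta$. By \eqref{eq:q},
$$|v_j(x)|\lesssim k^{1/4}e^{-c\sqrt k\,\dist(x,\gamma_j)}\le k^{1/4}e^{c\delta_{ij}}e^{-c\sqrt k\,\dist(x,\gamma_i)}.$$
Summing against $|(E^{-1/2})_{ij}|$ gives \eqref{eq:main}, and Theorem \ref{thm:two} is proved.

\begin{proof}[Proof of Corollary \ref{cor:norms}]
Integrating \eqref{eq:main} gives the upper bound for every $p$. The exponent $\frac14-\frac1{2p}$ is affine in $1/p$ and vanishes at $p=2$. So the lower bound follows from $\|u_i\|_2=1$ and H\"older's inequality, by interpolating $L^2$ between $L^p$ and $L^1$ if $p>2$, and between $L^p$ and $L^\infty$ if $p<2$.
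\end{proof}

\section{Proofs of Theorem \ref{thm:high} and Corollary \ref{cor:class}}\label{sec:high}

Condition \eqref{eq:beam} implies the same condition for any smaller $s$, with $A$ replaced by $1+A$. We may therefore assume $4<s\le5$. Let
$$P=\sqrt{-\Delta},\qquad h=2/\Lambda,\qquad V=\operatorname{span}\{u_j:1/2\le h\lambda_j\le2\}.$$
By the Weyl law, $N=\dim V\approx h^{-n}$. Let $\Phi_t$ be the Hamiltonian flow of $|\xi|_g$ on $T^*\M\setminus0$.

Given a real function $f\in C_c^\infty(\{1/2<|\xi|<2\})$, we quantize it by
\begin{equation}\label{eq:F}
F=\chi(hP)\operatorname{Op}_h(f)\chi(hP).
\end{equation}
Here $\operatorname{Op}_h$ is a self-adjoint quantization, and $\chi\in C_c^\infty((1/2,2))$ is real and equals $1$ near the values of $|\xi|$ on the support of $f$. Then $F$ is a semiclassical pseudodifferential operator with principal symbol $f$; it preserves $V$ and vanishes on $V^\perp$. We use the symbolic calculus and the trace formula for such operators from \cite{Zw}.

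\subsection*{Localization in phase space}
The definition of a beam concerns only position. The following lemma converts it into the information required by Lemma \ref{lem:trace}. It holds for every $n\ge2$.

\begin{lemma}\label{lem:loc}
Let $u$ be a normalized eigenfunction with $1/2\le h\lambda\le2$, and let $\gamma$ be a closed geodesic of length at most $L$. Let $\Gamma\subset\{|\xi|=h\lambda\}$ be the union of the two orbits of $\Phi_t$ which lift $\gamma$ with its two orientations. If $f$ equals a constant $p$ on $\Gamma$, then
$$\big\langle|F-p|^su,u\big\rangle\lesssim\mathcal M:=h^{s/2}+\int_\M\dist(x,\gamma)^s|u|^2\,dx.$$
The constant depends only on $(\M,g)$, $L$ and the choice of $F$.
\end{lemma}

\begin{proof}
A \emph{wave packet} at $\rho=(x,\xi)$ is a function which, in a chart and up to a cutoff, has the form
$$h^{-n/4}G\big((y-x)/\sqrt h\big)e^{i\langle y-x,\xi\rangle/h},$$
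with $G$ in a bounded subset of the Schwartz space. Let $d$ be a Riemannian distance on $T^*\M$, and let $\Omega=\{1/4\le|\xi|\le4\}$. We use three standard facts \cite{CR, PU}. They hold modulo $O(h^\infty)$, uniformly for $\rho,\rho'\in\Omega$ and $|t|\le1$.
\begin{enumerate}[(a).]
\item Packets at $\rho$ and $\rho'$ have inner product $O\big((1+d(\rho,\rho')/\sqrt h)^{-K}\big)$ for every $K$.
\item The operators $h^{-1/2}(F-f(\rho))$ and $h^{-1/2}(hP-|\xi|)$ map packets at $\rho$ to packets at $\rho$.
\item The operator $e^{-itP}$ maps packets at $\rho$ to packets at $\Phi_t\rho$.
\end{enumerate}
Choose finitely many volume preserving charts, real cutoffs $\chi_\alpha$ in them with $\sum\chi_\alpha^2=1$, and a profile $G\in C_c^\infty(\R^n)$ with $\|G\|_2=1$. Let $\phi_{\alpha,\rho}$ be the corresponding packet multiplied by $\chi_\alpha$. By Plancherel's theorem, $u\mapsto(\langle u,\phi_{\alpha,\rho}\rangle)$ is an isometry into $L^2$ of the measure $(2\pi h)^{-n}d\rho$, summed over $\alpha$. We suppress $\alpha$, and let $Tu$ be the restriction of this transform to $\Omega$. Since $u$ is microlocalized in $\{1/2\le|\xi|\le2\}$, we have $u=T^*Tu+O(h^\infty)$.

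It follows from (a) and Schur's test that if $\psi_\rho$ is a packet at $\Phi_t\rho$ for each $\rho$, then
\begin{equation}\label{eq:schur}
\big\|w(\Phi_t\rho)^{r}\langle u,\psi_\rho\rangle\big\|_{L^2(\Omega)}\lesssim\|w^rTu\|_{L^2(\Omega)},\quad0\le r\le3,
\end{equation}
for every weight $w$ with $\sqrt h\le w\lesssim1$ and bounded Lipschitz constant. Here we use $w(\rho)\lesssim w(\rho')(1+d(\rho,\rho')/\sqrt h)$.

\emph{Step 1: position and energy.} Let $\pi:T^*\M\to\M$ be the projection, and put $w_1(\rho)=\sqrt h+\dist(\pi\rho,\gamma)$. Since $G$ has compact support, Plancherel's theorem in $\xi$ gives $\|w_1^{s/2}Tu\|^2\lesssim\mathcal M$. As $u$ is an eigenfunction, $|Tu(\rho)|=|\langle u,e^{-itP}\phi_\rho\rangle|$. So (c) and \eqref{eq:schur} give
\begin{equation}\label{eq:flow}
\|(w_1\circ\Phi_t)^{s/2}Tu\|^2\lesssim\mathcal M,\quad0\le t\le1.
\end{equation}
Moreover, $(h\lambda-|\xi|)^3Tu(\rho)=\langle u,(hP-|\xi|)^3\phi_\rho\rangle$. By (b) and \eqref{eq:schur}, this has norm $O(h^{3/2})$. H\"older's inequality yields
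\begin{equation}\label{eq:energy}
\big\|\,|h\lambda-|\xi||^{s/2}\,Tu\big\|^2\lesssim h^{s/2}.
\end{equation}

\emph{Step 2: direction.} Fix $t_0\in(0,1)$ smaller than a quarter of the injectivity radius. We claim that, for $\rho\in\Omega$,
\begin{equation}\label{eq:geom}
d(\rho,\Gamma)\lesssim|h\lambda-|\xi||+\eta,\qquad\text{where }\eta^s=\frac2{t_0}\int_0^{t_0}\dist(\pi\Phi_t\rho,\gamma)^s\,dt.
\end{equation}
We may assume that $\eta$ is small. Cover $\gamma$ by $m\le1+L/t_0$ arcs of length at most $t_0$. For at least half of the times $t\in[0,t_0]$, the point $\pi\Phi_t\rho$ is within $\eta$ of $\gamma$. Hence there are two times, at least $t_0/(2m)$ apart, at which it is within $\eta$ of the same arc. The direction of a short minimizing geodesic depends smoothly on its endpoints, away from the diagonal. So at the first of these times, the unit covector of $\Phi_t\rho$ is within $O(\eta)$ of a unit covector tangent to $\gamma$. Flowing back to time zero proves \eqref{eq:geom}.

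Put $w=\sqrt h+|f-p|$. Since $|f(\rho)-p|\lesssim d(\rho,\Gamma)$, the estimates \eqref{eq:flow}, \eqref{eq:energy} and \eqref{eq:geom} give
\begin{equation}\label{eq:weight}
\|w^{s/2}Tu\|^2\lesssim\mathcal M.
\end{equation}

\emph{Step 3: the operator $F$.} By (b), $(F-p)^6\phi_\rho$ is $w(\rho)^6$ times a packet at $\rho$. By (a),
$$|\langle(F-p)^6\phi_\rho,\phi_{\rho'}\rangle|\lesssim w(\rho)^3w(\rho')^3\big(1+d(\rho,\rho')/\sqrt h\big)^{-K}.$$
Schur's test shows that $(\sqrt h+|F-p|)^rT^*w^{-r}$ is uniformly bounded for $r=3$. It is also bounded for $r=0$, and hence for $r=s/2$ by the three lines theorem. Apply this operator to $w^{s/2}Tu$ and use \eqref{eq:weight}.
\end{proof}

Let $\mathcal P\subset S^*\M$ be the set of points with a period in $(0,L]$. It is closed, and invariant under the flow and under the reversal $\iota(x,\xi)=(x,-\xi)$. We distinguish two cases. In both, $\varepsilon N$ denotes the number of $u_j\in V$ which are not $(L,A,s)$-beams.

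\subsection*{The case $\mathcal P\ne S^*\M$}
Here any dimension $n\ge2$ is allowed. Choose $f\not\equiv0$ supported away from the cone over $\mathcal P$. The trace formula gives
$$\sum_{u_j\in V}\|Fu_j\|_2^2=\Tr F^2\approx N.$$
Lemma \ref{lem:loc} applies with $p=0$. Each beam contributes $O(h)$ to this sum, and every other eigenfunction contributes $O(1)$. Thus $\varepsilon\gtrsim1$, which is (i). For (ii), Jensen's inequality gives $\sum_j\langle|F|^5u_j,u_j\rangle\gtrsim N$. By the lemma with $s=5$, the sum in (ii) is then $\gtrsim N$, which is more than required.

\subsection*{The case $\mathcal P=S^*\M$}
Now let $n\ge3$. We first construct five symbols.

The least period is a lower semicontinuous function on $S^*\M$, so it has a point of continuity $\rho_0$. Let $\Sigma\subset S^*\M$ be a small hypersurface through $\rho_0$, transverse to the flow. Points of $\Sigma$ have least period close to that of $\rho_0$, so the first return map to $\Sigma$ is the identity. The orbits through $\Sigma$ therefore fill an open set $U$, and each meets $\Sigma$ exactly once. Every function in $C_c^\infty(\Sigma)$ extends to a smooth flow-invariant function on $S^*\M$, supported in $U$.

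No orbit equals its own reversal: if $\Phi_t\rho=\iota\rho$, then $\Phi_{t/2}\rho$ would be fixed by $\iota$. So we may shrink $\Sigma$ until $U\cap\iota U=\emptyset$.

The hypersurface $\Sigma$ is symplectic, of dimension $2n-2\ge4$. Choose Darboux coordinates $(y,\zeta)$ on it, and functions $a_0,\dots,a_4\in C_c^\infty(\Sigma)$ such that $a_0\ge0$, $a_0\not\equiv0$, and
$$(a_1,a_2,a_3,a_4)=(y_1,\zeta_1,y_2,\zeta_2)\quad\text{near the support of }a_0.$$
Extend each $a_i$ so that it is invariant under the flow and under $\iota$, and homogeneous of degree zero. Take cutoffs $\chi_0,\chi_1\in C_c^\infty((1/2,2))$ with $\chi_0\ge0$, $\chi_0\not\equiv0$, and $\chi_1$ real and equal to $1$ near the support of $\chi_0$. Put
$$f_0=\chi_0(|\xi|)a_0,\qquad f_i=\chi_1(|\xi|)a_i\quad(1\le i\le4),$$
and
$$\operatorname{Pf}=\{f_1,f_2\}\{f_3,f_4\}-\{f_1,f_3\}\{f_2,f_4\}+\{f_1,f_4\}\{f_2,f_3\}.$$
The Poisson bracket of two flow-invariant functions is flow-invariant, and on $\Sigma$ it equals the bracket of their restrictions. The map $\iota$ reverses the sign of each bracket, so it leaves $\operatorname{Pf}$ unchanged. By homogeneity, $\operatorname{Pf}=|\xi|^{-2}$ on the entire support of $f_0$, over both $U$ and $\iota U$. Hence
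$$\int_{T^*\M}f_0\operatorname{Pf}>0.$$

Let $F_0,\dots,F_4$ be the quantizations \eqref{eq:F}, regarded as operators on $V$. The commutator $[F_a,F_b]$ has order $h$ and principal symbol $\frac hi\{f_a,f_b\}$. By \eqref{eq:tau} and the trace formula,
\begin{equation}\label{eq:nonzero}
\tau(F_0,\dots,F_4)=-\frac{10h^2}{(2\pi h)^n}\Big(\int_{T^*\M}f_0\operatorname{Pf}+O(h)\Big),\quad\text{so}\quad|\tau(F_0,\dots,F_4)|\approx h^2N.
\end{equation}
Each $f_a$ is constant on every set $\Gamma$ in Lemma \ref{lem:loc}. For an eigenfunction $u_j$ with an associated geodesic $\gamma_j$, denote this constant by $p_{a,j}$.

To prove (i), apply Lemma \ref{lem:trace} to the set of beams in $V$. Lemma \ref{lem:loc} gives $\kappa\lesssim\sqrt h$. Together with \eqref{eq:nonzero}, this yields
$$h^2\lesssim\big(h^{(s-4)/2}+\varepsilon^{1-4/s}\big)h^2.$$
Since $s>4$, we conclude that $\varepsilon\gtrsim1$ for small $h$.

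To prove (ii), apply Lemma \ref{lem:trace} to the whole basis of $V$, with $s=5$. We get
$$h^2\lesssim\kappa(h+\kappa^2)^2\lesssim\kappa h^2+\kappa^5,$$
which forces $\kappa^5\gtrsim h^2$. On the other hand, Lemma \ref{lem:loc} gives
$$\kappa^5\lesssim h^{5/2}+\frac1N\sum_{u_j\in V}\int_\M\dist(x,\gamma_j)^5|u_j|^2\,dx.$$
For small $h$, the last sum is therefore $\gtrsim h^2N\approx\Lambda^{n-2}$. The proof of Theorem \ref{thm:high} is complete.

\begin{proof}[Proof of Corollary \ref{cor:class}]
Assume (i). Theorem \ref{thm:high} shows that $n=2$. The argument for the case $\mathcal P\ne S^*\M$, which is valid for $n=2$, shows that every geodesic is closed with length at most $L$. A manifold with this property has finite fundamental group \cite[Chapter 7]{Be}. Hence $\M$ is diffeomorphic to $\s^2$ or $\mathbb{RP}^2$.

Conversely, by Theorem \ref{thm:two} the round $\s^2$ has an eigenfunction basis whose nonconstant elements are $(2\pi,A_s,s)$-beams for every $s$. The elements of even degree descend, after normalization, to such a basis on the round $\mathbb{RP}^2$.
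\end{proof}

\begin{thebibliography}{BPCMM}

\bibitem[Be]{Be} A. L. Besse, \emph{Manifolds all of whose geodesics are closed}. Springer, 1978.

\bibitem[BPCMM]{BPCMM} C. Brouder, G. Panati, M. Calandra, C. Mourougane, and N. Marzari, \emph{Exponential localization of Wannier functions in insulators}. Phys. Rev. Lett. 98 (2007), 046402.

\bibitem[CM]{CM} R. R. Coifman and Y. Meyer, \emph{Remarques sur l'analyse de Fourier \`a fen\^etre}. C. R. Acad. Sci. Paris S\'er. I Math. 312 (1991), 259--261.

\bibitem[CR]{CR} M. Combescure and D. Robert, \emph{Coherent states and applications in mathematical physics}. Springer, 2012.

\bibitem[DJJ]{DJJ} I. Daubechies, S. Jaffard, and J.-L. Journ\'e, \emph{A simple Wilson orthonormal basis with exponential decay}. SIAM J. Math. Anal. 22 (1991), 554--572.

\bibitem[H1]{H1} X. Han, \emph{Spherical harmonics with maximal $L^p$ $(2<p\le6)$ norm growth}. arXiv:1404.5016.

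\bibitem[H2]{H2} X. Han, \emph{Orthonormal bases of spherical harmonics with maximal $L^p$ norm growth}. arXiv:2609.14023.

\bibitem[HH]{HH} J. W. Helton and R. E. Howe, \emph{Traces of commutators of integral operators}. Acta Math. 135 (1975), 271--305.

\bibitem[HL]{HL} M. B. Hastings and T. A. Loring, \emph{Almost commuting matrices, localized Wannier functions, and the quantum Hall effect}. J. Math. Phys. 51 (2010), 015214.

\bibitem[HWZZ]{HWZZ} M. He, P. Wang, F. Zhang, and Z. Zhu, \emph{Uniformly bounded real spherical harmonic bases in dimensions three and higher}. arXiv:2611.41316.

\bibitem[J]{J} S. Jaffard, \emph{Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur diagonale et quelques applications}. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 7 (1990), 461--476.

\bibitem[LT]{LT} M. Ludewig and G. C. Thiang, \emph{Large-scale geometry obstructs localization}. J. Math. Phys. 63 (2022), 091902.

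\bibitem[MPPT]{MPPT} D. Monaco, G. Panati, A. Pisante, and S. Teufel, \emph{Optimal decay of Wannier functions in Chern and quantum Hall insulators}. Comm. Math. Phys. 359 (2018), 61--100.

\bibitem[PU]{PU} T. Paul and A. Uribe, \emph{The semi-classical trace formula and propagation of wave packets}. J. Funct. Anal. 132 (1995), 192--249.

\bibitem[So]{So} C. D. Sogge, \emph{Concerning the $L^p$ norm of spectral clusters for second-order elliptic operators on compact manifolds}. J. Funct. Anal. 77 (1988), 123--138.

\bibitem[SZ1]{SZ1} C. D. Sogge and S. Zelditch, \emph{Concerning the $L^4$ norms of typical eigenfunctions on compact surfaces}. arXiv:1011.0215.

\bibitem[SZ2]{SZ2} C. D. Sogge and S. Zelditch, \emph{Lower bounds on the Hausdorff measure of nodal sets}. Math. Res. Lett. 18 (2011), 25--37.

\bibitem[T]{T} D. J. Thouless, \emph{Wannier functions for magnetic sub-bands}. J. Phys. C 17 (1984), L325--L327.

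\bibitem[Zw]{Zw} M. Zworski, \emph{Semiclassical analysis}. American Mathematical Society, 2012.

\end{thebibliography}

\end{document}
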